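\documentclass{elsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ket}[1]{\ensuremath{|#1\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle#1|}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{result}{Result}

\begin{document}

\begin{frontmatter}

\title{Optimal NMR analogues of the quantum Zeno effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeating one field gradient amounts to recording every measurement with the same pointer, and we show that this protects a quantum system far better than projective measurement. For any Hamiltonian of spectral width $\omega$, about $\omega T/2\pi\epsilon$ measurements hold the leakage at a long time $T$ to $\epsilon$, in place of $(\omega T)^2/4\epsilon$. This number, including its constant, is asymptotically optimal among dephasing schemes which never invert a coherence.
\end{abstract}

\end{frontmatter}

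\section*{Introduction}
The proverb about the watched pot does not say how often one has to look. In quantum mechanics, where frequent observation really can arrest a transition \cite{misra77,itano90}, this is a quantitative question, and the answer turns out to depend on how the observations are recorded.

The familiar answer comes from a qubit which starts in $\ket{0}$, is driven resonantly at nutation frequency $\omega$ for a time $T$, and is measured projectively at the end of each of $n$ equal intervals. Each interval multiplies the polarization by $\cos\theta$, where $\theta=\omega T/n$, so the probability of finishing in $\ket{1}$ is
\begin{equation}\label{eq:proj}
L=\tfrac12(1-\cos^n\theta)\approx\frac{(\omega T)^2}{4n},
\end{equation}
or $\pi^2/4n$ for a \textsc{not} gate. Unequal intervals do not help against a drive of any strength up to $\omega$. Either some interval can be given a flip angle of $\pi/2$, making $L=\frac12$, or the inequality $\cos x\le e^{-x^2/2}$ applies to every interval and gives $L\ge\frac12(1-e^{-(\omega T)^2/2n})$. Keeping $L$ below a small value $\epsilon$ thus costs about $(\omega T)^2/4\epsilon$ measurements.

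Xiao and Jones \cite{xiao06} demonstrated the effect in Nuclear Magnetic Resonance (NMR), using field gradients and an ancilla spin to imitate strong and weak measurements. They treated interference between successive gradients as an imperfection, and later work removed it by randomizing the gradient strengths \cite{alvarez10}. The general bounds for projective measurements are also of order $(\omega T)^2/n$ \cite{hahn22}. Weak measurements \cite{paz12} and optimal timing \cite{belan20,parfenyev26} have been analysed, but faster convergence has been obtained by adding coherent reflections \cite{dhar06,dizaji25}, as in dynamical decoupling \cite{facchi04}. Here we show that the interference between gradients removes a whole power of $\omega T$, and that no more can be gained from dephasing of this kind.

Consider a system of any dimension, a projector $P=1-Q$, and an initial unit vector $\psi=P\psi$. The Hamiltonian $H$ is arbitrary, except that its spectrum lies in an interval of length $\omega$ (we set $\hbar=1$). A \emph{scheme} consists of durations $\tau_1,\dots,\tau_n\ge0$ with sum $T$, and random phases $\phi_1,\dots,\phi_n$ with any joint distribution. Its \emph{leakage} is
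\begin{equation}
L=\Ex\,\bigl\|Q\,e^{-iH\tau_n}K_{\phi_n}\cdots e^{-iH\tau_1}K_{\phi_1}\psi\bigr\|^2,
\qquad K_\phi=P+e^{i\phi}Q .
\end{equation}
The first kick has no effect, so $n$ counts $n-1$ interventions and the final readout. Any meter coupled through gates $P\otimes1+Q\otimes V_j$, with commuting unitaries $V_j$, and then discarded acts in this way, as is seen by diagonalizing the $V_j$. We call a scheme \emph{passive} if
\begin{equation}\label{eq:passive}
\Ex\cos(\phi_j+\dots+\phi_k)\ge0\qquad\text{for all }j\le k,
\end{equation}
so that a run of interventions may shrink a coherence but never inverts it. Projective measurements (independent uniform phases) are passive. So are the ideal weak measurements of \cite{xiao06} (independent phases $\pm\pi/2r$), and gradients of any sign and area which wind whole numbers of turns across a uniform sample, with or without free diffusion.

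Repeating one such gradient without diffusion gives $\phi_1=\dots=\phi_n=\phi$, with $\phi$ uniform. We call this scheme a \emph{counter}. By Parseval's theorem it is equivalent to a pointer on the integers which advances one place whenever the system is in $Q$, and is never reset. The pointer stays at zero exactly as often as a run of projective measurements would all give $P$. However, histories with equal counts interfere, and this changes the final population, which is what the NMR experiment observes.

\begin{result}\label{res:main}
Let $\theta=\omega T/n$, and let $L^*$ be the infimum over passive schemes with $n$ intervals of the supremum of $L$ over $H$, $P$ and $\psi$. Whenever $\omega T\ge1$ and $\theta\le\pi$,
\begin{equation}\label{eq:finite}
\frac{\theta}{100}\le L^*\le\frac{2\theta}{\pi}.
\end{equation}
If $n\to\infty$ with $\theta\in(0,2\pi)$ fixed, then
\begin{equation}\label{eq:sharp}
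\frac{\theta}{2\pi}\Bigl(1-\frac{\theta^2}{72}\Bigr)\le\liminf L^*\le\limsup L^*\le\frac{\theta}{2\pi}.
\end{equation}
Both upper bounds are achieved by counters.
\end{result}

For long times and small $\epsilon$ the least sufficient number of measurements is therefore $\omega T/2\pi\epsilon$, to within a relative error $O(\epsilon^2)$. We start with a single spin, where the best counter can be found exactly, and then turn to arbitrary systems and to the lower bounds.

\section*{A one-spin sequence}
Take $Q=\ket{1}\bra{1}$ and a resonant drive, so that the sequence is a train of pulses with flip angles $\theta_j=\omega\tau_j$, separated by identical gradients.

\begin{result}\label{res:one}
If $0<\omega T\le\pi$ and $n\ge2$, every counter has $L\ge\sin^2(\omega T/2)/n$, and equality holds for a suitable choice of positive intervals.
\end{result}

For a \textsc{not} gate this replaces $\pi^2/4n$ by exactly $1/n$.

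To prove it we use the Shinnar--Le Roux description of a pulse train \cite{pauly91}. Take the pulses along $y$, and put $z=e^{i\phi}$, $c_j=\cos(\theta_j/2)$ and $s_j=\sin(\theta_j/2)$. The amplitudes of $\ket{0}$ and $\ket{1}$ after $j$ pulses obey
\begin{equation}\label{eq:slr}
a_j=c_ja_{j-1}-s_jzb_{j-1},\qquad b_j=s_ja_{j-1}+c_jzb_{j-1},
\end{equation}
with $a_0=1$ and $b_0=0$. For $j\ge1$ they are real polynomials in $z$ of degree less than $j$, whose coefficients we write as $a_{j,k}$ and $b_{j,k}$. Now $L=\sum_kb_{n,k}^2$, while $\sum_kb_{n,k}=b_n(1)=\sin(\omega T/2)$, and the bound follows from the Cauchy--Schwarz inequality.

Equality requires $b_n=(\beta/n)(1+z+\dots+z^{n-1})$ with $\beta=\sin(\omega T/2)$. For each $\beta\in(0,1]$ the Fej\'er--Riesz theorem gives a unique polynomial $a_n$ of degree less than $n$, with no zeros in $|z|<1$ and $a_n(0)>0$, such that $|a_n|^2+|b_n|^2=1$ on the unit circle. By uniqueness it is real and, using Hurwitz's theorem, continuous in $\beta$. Run (\ref{eq:slr}) backwards, choosing $|\theta_j|<\pi$ with $\tan(\theta_j/2)=b_{j,0}/a_{j,0}$:
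\begin{equation}\label{eq:back}
a_{j-1}=c_ja_j+s_jb_j,\qquad zb_{j-1}=c_jb_j-s_ja_j .
\end{equation}
This preserves the normalization and keeps $a_{j,0}>0$. The normalization implies, for $1\le k<j$,
\begin{equation}\label{eq:auto}
a_{j,0}\,a_{j,k}=-\sum_{i\ge1}a_{j,i}\,a_{j,i+k}-\sum_{i\ge0}b_{j,i}\,b_{j,i+k},
\end{equation}
and the case $k=j-1$ shows that each backward step lowers the degree. We obtain flip angles which depend continuously on $\beta$ and produce $b_n$. It remains to show that they are positive and have the right sum.

Call $\beta$ good if, for every $j$, we have $b_{j,k}\ge0$ for $0\le k<j$ and $a_{j,k}\le0$ for $1\le k<j$. The good set is closed in $(0,1]$. At a good point $s_j\ge0$, so (\ref{eq:back}) gives $b_{j-1,k}\ge c_jb_{j,k+1}$, and every $b_{j,k}$ is strictly positive by downward induction. Then (\ref{eq:auto}) makes every $a_{j,k}$ with $1\le k<j$ strictly negative, so the good set is also open. For small $\beta$ we have $a_j=1+O(\beta^2)$ and $b_{j,k}=\beta/n+O(\beta^3)$, and (\ref{eq:auto}) gives $a_{j,k}=-(j-k)\beta^2/n^2+O(\beta^4)$. Small values are thus good, and hence all values are, so every $\theta_j$ is positive. Finally $\sum_j\theta_j$ is continuous, vanishes as $\beta\to0$, and satisfies $\sin(\frac12\sum_j\theta_j)=\beta$. It therefore equals $2\arcsin\beta$, which completes the proof.

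As an example, divide a \textsc{not} gate into pulses of $54.7^\circ$, $70.5^\circ$ and $54.7^\circ$, so that $\cos^2\theta_1=\frac13$. Then $b_3=(1+z+z^2)/3$ and $L=\frac13$, against $\frac{7}{16}$ from (\ref{eq:proj}).

\section*{Discussion}
For a single spin the mechanism is well known in conventional NMR. A pulse train with identical gradients is a \textsc{dante} sequence \cite{morris78} acting on a uniform spread of offsets. It excites only narrow slices of the sample, and once these are saturated nothing more is lost. The same phenomenon underlies the pseudo steady state of multi-echo imaging \cite{hennig88}, which can be entered and left by varying the flip angles \cite{leroux93,hennig03}. We borrow the idea of tapering the sequence from that work.

In the Zeno literature the closest model is that of Joos \cite{joos84}, in which one pointer is coupled continuously to the system. Lowest-order perturbation theory then gives a constant transition rate, governed in the Zeno limit by pointer momenta near zero. Bounds which hold for all times are known for a fixed strong coupling with a spectral gap \cite{burgarth21}, and our first estimate below rests on a similar conservation law. A counter has no such gap, because $\phi$ can be arbitrarily small. What we add is a non-perturbative treatment of arbitrary systems, the sharp constant, and the converse.

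Condition (\ref{eq:passive}) is a real restriction. A single kick with $\phi=\pi$ at time $T/2$ cancels a resonant drive completely, and sequences of such reflections suppress general leakage to high order in $1/n$ \cite{dhar06,dizaji25}. Result~\ref{res:main} does not compete with these methods. It shows instead that inverting coherences is essential to any sequence of phase kicks which converges faster than $1/n$.

Result~\ref{res:one} relies on a known drive and an isolated spin. A more demanding test is a system with many levels and unknown couplings, in which population can decay irreversibly into a band of states.

\section*{A many-level sequence}
In NMR one may think of $Q$ as selecting one state of one nucleus, which is dephased selectively, with $H$ containing the drive and all couplings to other spins. Throughout this section we shift $H$ so that $\|H\|\le\omega/2$.

We first take equal intervals, and allow for diffusion. Neglecting the ends of the sample, we model this by taking $\phi_1$ uniform and the increments $\phi_{j+1}-\phi_j$ independent and Gaussian, with mean zero and variance $\sigma^2$.

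\begin{result}\label{res:flat}
With equal intervals $\tau$ and $\theta=\omega\tau\le\pi$, for every $H$, $P$, $\psi$ and $n$,
\begin{equation}
L\le\frac4\pi\bigl(\sin(\theta/2)+\sigma\sqrt n\,\bigr).
\end{equation}
Without diffusion $L\le(\theta+\sin\theta)/\pi$, however long the sequence.
\end{result}

Put $U=e^{-iH\tau}$, $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. The eigenphases of $U$ lie in $[-\theta/2,\theta/2]$, so $\|cU-1\|^2\le1+c^2-2c^2=s^2$. Let $W_j=UK_{\phi_j}$ and $\psi_j=W_j\psi_{j-1}$, with $\psi_0=\psi$, and define
\begin{equation}
y_j=\|(cW_j-1)\psi_j\|^2=1+c^2-2c\,\mathrm{Re}\,\bra{\psi_j}W_j\ket{\psi_j}.
\end{equation}
Since $W_j$ is unitary, $\psi_j$ may be replaced here by $\psi_{j-1}$. Hence $y_1=\|(cU-1)\psi\|^2\le s^2$, and
\begin{equation}
y_{j+1}-y_j=-2c\,\mathrm{Re}\bigl[(e^{i\phi_{j+1}}-e^{i\phi_j})\bra{\psi_j}UQ\ket{\psi_j}\bigr].
\end{equation}
Given $\phi_1,\dots,\phi_j$, the mean of the right-hand side is at most $2(1-e^{-\sigma^2/2})\le\sigma^2$. Thus $\Ex[y_n|\phi_1]\le s^2+n\sigma^2$. The identity $(e^{i\phi_n}-1)Q=(cW_n-1)-(cU-1)K_{\phi_n}$ gives
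\begin{equation}
|e^{i\phi_1}-1|\,\|Q\psi_n\|\le\sqrt{y_n}+s+|\phi_n-\phi_1| .
\end{equation}
Taking root mean squares at fixed $\phi_1$, and writing $\lambda=s+\sigma\sqrt n$, we find
\begin{equation}\label{eq:slice}
\Ex\bigl[\|Q\psi_n\|^2\,\big|\,\phi_1\bigr]\le\min\bigl\{1,\ \lambda^2/\sin^2(\phi_1/2)\bigr\}.
\end{equation}
There is nothing to prove if $\lambda>1$. Otherwise write $\lambda=\sin(x/2)$ with $0\le x\le\pi$. The average of (\ref{eq:slice}) over $\phi_1$ is then $(x+\sin x)/\pi\le4\lambda/\pi$, and $x=\theta$ when $\sigma=0$. This proves Result~\ref{res:flat} and the upper bound in (\ref{eq:finite}).

Weak measurements are covered by the same argument. If the gradient winds only a fraction $1/r$ of a turn, the density of $\phi_1$ is at most $r$ times the uniform density. Then (\ref{eq:slice}) gives $L\le2r\theta/\pi$ without diffusion, again for all $n$.

With $1^\circ$ pulses a counter never leaks more than $1/90$, whereas projective measurements pass this level after about 150 pulses and tend to $\frac12$. The one-spin data of \cite{xiao06} are suggestive here. The fitted decay was $7.5\times10^{-5}$ per pulse at $\theta=0.978^\circ$, about half the projective value $-\ln\cos\theta=1.46\times10^{-4}$. After 400 pulses the fit corresponds to a signal loss of 3.0\%, between the projective 5.7\% and our diffusion-free ceiling of 2.2\%. Incomplete erasure of the record by diffusion is a possible explanation, but the gradient strengths were not reported and we cannot test it.

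The worst-case bound can be lowered by a further factor of four, by crowding the last few measurements together.

\begin{result}\label{res:taper}
For each $\theta_0\in(0,2\pi)$ and $\eta>0$ there is an $N$ with the following property. A counter with any number $m$ of intervals $\tau\le\theta_0/\omega$, followed by the intervals $\tau(1-j/N)$ for $j=1,\dots,N$, has $L\le\theta_0/2\pi+\eta$ for every $H$, $P$ and $\psi$.
\end{result}

Write $H\tau=\theta_0h$, so that $\|h\|\le\frac12$, and put $\delta=\theta_0/N$. Up to a global phase the steps of the sequence are now
\begin{equation}
W_j=e^{-i(\theta_0-j\delta)h}\,(e^{-i\phi}P+Q),\qquad W_{j+1}=e^{i\delta h}W_j ,
\end{equation}
with $W_0$ applied $m$ times and then $W_1,\dots,W_N$ once each. We call $E\in[-\pi,\pi]$ the quasi-energy of a spectral value $e^{iE}$. For a trigonometric polynomial $G(E)=\sum_kG_ke^{ikE}$ we write $G(W)=\sum_kG_kW^k$. The idea is that states in $Q$ have zero quasi-energy at the end of the taper, and that a slow taper cannot shift a quasi-energy by more than $\theta_0/2$.

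We first count the states which begin within that range, by spectral averaging \cite{simon86}. For $k\ge1$, $\bra{\psi}W_0^k\ket{\psi}$ is a polynomial in $e^{-i\phi}$ with no constant term, so its average over $\phi$ vanishes. The averaged spectral measure of $\psi$ is therefore uniform. Fix $\alpha\in(\theta_0/2,\pi)$, and let $\Pi$ be the spectral projector of $W_0$ for $|E|\le\alpha$. As $\Pi$ commutes with $W_0$,
\begin{equation}\label{eq:res}
\Ex\,\|\Pi\,W_0^m\psi\|^2=\alpha/\pi .
\end{equation}

Next we control the taper at fixed $\phi$. Let $G\ge0$ be a trigonometric polynomial with $|G'|\le2\kappa G$. Let $\chi_0$ be any vector of norm at most one, and set $\chi_j=W_j\chi_{j-1}$ and $g_j=\bra{\chi_j}G(W_j)\ket{\chi_j}$. We claim that
\begin{equation}\label{eq:prop}
g_N\le e^{\kappa\theta_0}g_0+O(\delta),
\end{equation}
where the implied constants, here and in the rest of this section, depend only on $G$, $\kappa$ and $\theta_0$.

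For a unitary $W$, write $X\simeq Y$ if $X-Y=W^\dagger RW-R$, where $R=R(W)$ is a finite linear combination of operators $W^phW^q$ with coefficients depending only on $G$ and $\kappa$. By telescoping, $W^phW^q\simeq W^{p+q}h$ for all integers $p$ and $q$. Expand $G(e^{i\delta h}W)=G(W)+\delta D+O(\delta^2)$. The power $W^k$ contributes to $D$ a total of $|k|$ terms $i\,\mathrm{sgn}(k)\,G_kW^phW^q$ with $p+q=k$, and so $D\simeq G'(W)h$. By the Fej\'er--Riesz theorem the non-negative functions $\kappa G\mp G'/2$ can be written as $|q_\pm|^2$, with $q_\pm$ trigonometric polynomials. Hence
\begin{equation}
\kappa G(W)-D\simeq\sum_\pm|q_\pm|^2(W)\,(\tfrac12\pm h)\simeq\sum_\pm q_\pm(W)^\dagger(\tfrac12\pm h)\,q_\pm(W).
\end{equation}
The last operator is non-negative. Thus for some such $R$, and every vector,
\begin{equation}
\langle D\rangle\le\kappa\langle G(W)\rangle+\mathrm{Re}\,\langle W^\dagger RW-R\rangle .
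\end{equation}
Apply this with $W=W_j$ to $\chi_j$, and put $r_j=\mathrm{Re}\,\bra{\chi_j}R(W_j)\ket{\chi_j}$. Since $g_{j+1}=\bra{\chi_j}G(W_{j+1})\ket{\chi_j}$ and $\|W_{j+1}-W_j\|\le\delta/2$, we obtain
\begin{equation}
g_{j+1}-\delta r_{j+1}\le(1+\kappa\delta)(g_j-\delta r_j)+O(\delta^2).
\end{equation}
The $r_j$ are bounded, and $N$ iterations give (\ref{eq:prop}).

Now let $G$ be a Fej\'er mean of the periodic extension of $e^{-2\kappa|E|}$. The Fej\'er kernel is non-negative, so $G\ge0$ and $|G'|\le2\kappa G$. By uniform convergence we can take its order so high that $G(0)\ge\frac12$ and $G(E)\le2e^{-2\kappa\alpha}$ for $\alpha\le|E|\le\pi$. Choose $\chi_0=(1-\Pi)W_0^m\psi$, so that $g_0\le2e^{-2\kappa\alpha}$. Since $W_N=e^{-i\phi}P+Q$, we also have $g_N\ge\frac12\|Q\chi_N\|^2$. Combining (\ref{eq:res}) and (\ref{eq:prop}) with the triangle inequality gives
\begin{equation}
\sqrt L\le\sqrt{\alpha/\pi}+\bigl[4e^{-\kappa(2\alpha-\theta_0)}+O(1/N)\bigr]^{1/2}.
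\end{equation}
Choosing $\alpha$ close to $\theta_0/2$, then $\kappa$ large, and then $N$ large proves Result~\ref{res:taper}.

The tapered sequence lasts for $T=\tau[n-(N+1)/2]$, where $n=m+N$. For any $\theta_0\in(\theta,2\pi)$ we therefore have $\omega\tau\le\theta_0$ once $n$ is large, and the upper bound in (\ref{eq:sharp}) follows.

\section*{Limits on passive sequences}
Both lower bounds come from a single level decaying into a band. We use the filter-function picture of Kofman and Kurizki \cite{kofman00}, but need to control it beyond perturbation theory. Choose units with $T=1$, so that $\omega=n\theta$.

Let $P=\ket{0}\bra{0}$ and $\psi=\ket{0}$. Let the range of $Q$ be $L^2(J)$, where $J$ is an energy interval of length $\Delta$ containing zero, and take
\begin{equation}
H=\hat E+\ket{w}\bra{0}+\ket{0}\bra{w},
\end{equation}
where $w\in L^2(J)$, and $\hat E$ multiplies by $E$ on $L^2(J)$ and annihilates $\ket{0}$. The spectral width is at most $\Delta+2\|w\|$. (Replacing $E$ by a step function gives finite-dimensional examples with arbitrarily similar leakage.)

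Let $\Phi(t)$ be the sum of the phases applied up to time $t$, and let $f=e^{-i\Phi}$ on $[0,1]$ and $f=0$ elsewhere. Writing the state as $a(t)\ket{0}+e^{i\Phi(t)}\ket{v(t)}$, the Schr\"odinger equation gives
\begin{equation}\label{eq:v}
v(t)=-i\int_0^tf(t')a(t')\,e^{-i\hat E(t-t')}w\,dt',\qquad|\dot a|=|\langle w|v\rangle|\le\int_0^\infty|C(x)|\,dx,
\end{equation}
where $C(x)=\int|w(E)|^2e^{-iEx}dE$ and we have used $|a|\le1$.

Passivity enters through a positivity argument of the kind used for Fourier majorants \cite{shapiro75}. By (\ref{eq:passive}), $\mathrm{Re}\,\Ex f(t)f(t')^*$ is non-negative, and it equals one when $t$ and $t'$ lie in the same interval. For a continuous even function $k\ge0$ put $F(\tau)=\int_0^\tau\!\int_0^\tau k(t-t')\,dt\,dt'$, which is convex because $F''=2k$. Then
\begin{equation}\label{eq:pos}
\Ex\iint k(t-t')f(t)f(t')^*\,dt\,dt'\ge\sum_jF(\tau_j)\ge nF(1/n).
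\end{equation}

For the bound at finite $n$, take $\Delta=\omega/2$ and $J=[-\Delta/2,\Delta/2]$. Let $|w|^2$ be the symmetric triangle on $J$ with area $\|w\|^2=\omega/12\pi$. The spectral width is below $\omega$ when $\omega\ge1$, and
\begin{equation}
C(x)=\frac{\omega}{12\pi}\,\frac{\sin^2(\omega x/8)}{(\omega x/8)^2}\ge0,\qquad\int_0^\infty C(x)\,dx=\frac13 .
\end{equation}
Set $V(t)=\int_t^1f(t')e^{-i\hat E(1-t')}w\,dt'$. Integration by parts in (\ref{eq:v}) gives
\begin{equation}
iv(1)=V(0)+\int_0^1\dot a(t)V(t)\,dt .
\end{equation}
The quantity $\Ex\|V(t)\|^2$ is the integral over $[t,1]^2$ of the non-negative function $C(t'-t'')\,\mathrm{Re}\,\Ex f(t')f(t'')^*$, so it is largest at $t=0$. As $|\dot a|\le\frac13$ for every realization of the phases, Minkowski's inequality gives $L\ge\frac49\Ex\|V(0)\|^2$. For $\theta\le\pi$ and $|x|\le1/n$ we have $C(x)\ge0.94\,\omega/12\pi$, and (\ref{eq:pos}) yields $L\ge0.94\,\theta/27\pi>\theta/100$. This completes the proof of (\ref{eq:finite}).

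To reach the sharp constant the resonant part of the ensemble must decay completely. Fix $\Gamma>0$ and a smooth function $u$, compactly supported in $(0,1)$, with $0\le u\le1$ and $A=\int u^2>0$. For $y\in[0,1]$ take
\begin{equation}
J=[-y\Delta,(1-y)\Delta],\qquad w(E)=\sqrt{\Gamma/2\pi}\;u(y+E/\Delta).
\end{equation}
Define $\Delta$ by $\Delta+2\sqrt{\Gamma\Delta/2\pi}=\omega$. The spectral width is then at most $\omega$, and $\Delta/n\to\theta$ as $n\to\infty$. Implied constants will now depend only on $u$ and $\Gamma$.

Let $p(x)=\frac1{2\pi}\int u(y+E/\Delta)e^{-iEx}dE$. By scaling, $\int|p|=O(1)$ and $\int|xp|=O(1/\Delta)$. Since $C=\Gamma\,p*p$, equation (\ref{eq:v}) shows that $|\dot a|=O(1)$, and with Plancherel's theorem it gives
\begin{equation}\label{eq:loss}
1-|a(t)|^2=\|v(t)\|^2=\Gamma\,\bigl\|p*(f\,a\,1_{[0,t]})\bigr\|_2^2 .
\end{equation}
Suppose that $|\mu|\le1$ and that $\mu$ has total variation $O(1)$. Then $\|\mu(\cdot-x)-\mu\|_1=O(|x|)$, so the functions $p*(f\mu)$ and $\mu\,(p*f)$ differ by $O(1/\Delta)$ in $L^1$. Both are bounded by $\int|p|$, and therefore
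\begin{equation}\label{eq:comm}
\|p*(f\mu)\|_2^2=\int|\mu|^2\,|p*f|^2+O(1/\Delta).
\end{equation}
Taking $\mu=a\,1_{[0,t]}$ turns (\ref{eq:loss}) into
\begin{equation}
|a(t)|^2=1-\int_0^t\gamma\,|a|^2+O(1/\Delta),\qquad\gamma=\Gamma|p*f|^2=O(1),
\end{equation}
and Gronwall's inequality gives $|a(1)|^2=\exp(-\int_0^1\gamma)+O(1/\Delta)$. Taking $\mu=1_{[0,1]}$ in (\ref{eq:comm}) shows that $\int_0^1\gamma=\Gamma X_y+O(1/\Delta)$, where
\begin{equation}
X_y=\|p*f\|_2^2=\frac1{2\pi}\int u(y+E/\Delta)^2\,\Bigl|\int f(t)e^{iEt}dt\Bigr|^2dE .
\end{equation}
Since $u\le1$ and $\|f\|_2=1$, we have $0\le X_y\le1$. Concavity then gives, for every realization of the phases,
\begin{equation}\label{eq:sat}
1-|a(1)|^2=1-e^{-\Gamma X_y}+O(1/\Delta)\ge(1-e^{-\Gamma})X_y-O(1/\Delta).
\end{equation}

Finally we average over the position of the band, drawing $y$ from the density $u(y)^2/A$. The average of $X_y$ is $\iint k(t-t')f(t)f(t')^*\,dt\,dt'$, with
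\begin{equation}
k(x)=\frac{\Delta}{2\pi A}\,\Bigl|\int u(y)^2e^{i\Delta xy}dy\Bigr|^2 .
\end{equation}
This kernel is even and non-negative, so (\ref{eq:pos}) applies. Using $\cos\xi\ge1-\xi^2/2$, $u\le1$ and $\int_0^1\!\int_0^1(y-y')^2\,dy\,dy'=\frac16$, we find
\begin{equation}
k(x)\ge\frac{\Delta}{2\pi A}\Bigl(A^2-\frac{\Delta^2x^2}{12}\Bigr),\qquad
nF(1/n)\ge\frac{\Delta}{2\pi nA}\Bigl(A^2-\frac{\Delta^2}{72n^2}\Bigr).
\end{equation}
For each passive scheme some $y$ gives at least the average leakage. The error in (\ref{eq:sat}) does not depend on the scheme, and so
\begin{equation}
\liminf_{n\to\infty}L^*\ge(1-e^{-\Gamma})\,\frac{\theta}{2\pi A}\Bigl(A^2-\frac{\theta^2}{72}\Bigr).
\end{equation}
Letting $\Gamma\to\infty$ and $A\to1$ gives the lower bound in (\ref{eq:sharp}), and completes the proof of Result~\ref{res:main}.

\section*{Conclusions}
Interference between successive gradients makes them better than the projective measurements they were meant to imitate. A repeated gradient holds any system of bounded spectral width indefinitely, with a leakage set by the evolution in a single interval, and the number of measurements needed falls from quadratic to linear in $\omega T$. With a final taper the long-time leakage is at most $\omega T/2\pi n$, and no passive scheme improves on this worst-case figure by a fraction greater than $\theta^2/72$. The converse does not cover feedback or non-commuting meter couplings. These results are theoretical, and the full advantage requires slow diffusion, $\sigma\sqrt n\ll\theta$. A viscous sample and modest gradients would be the natural setting in which to look for it.

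\end{document}
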